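\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\RFI}{\mathfrak{R}}
\newcommand{\GSI}{\mathfrak{G}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\ol}{\overline}
\newcommand{\up}[1]{\lceil#1\rceil}
\DeclareMathOperator{\Max}{Max}

\numberwithin{equation}{section}

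\begin{document}

\title{A short proof of duality on value semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Korell, Schulze, and Tozzo on canonical ideals of good semigroups and on the values of dual fractional ideals.
Both follow from one alternative: of two opposite fibers, one in an ideal and one in its dual, exactly one is empty.
For good semigroup ideals we obtain it from the elimination axiom, and for fractional ideals from the modular law.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The duality theory of a curve singularity can be read off from its value semigroup.
Gorensteinness amounts to a symmetry of this semigroup, by Kunz~\cite{Kun70} for one branch, and by Delgado~\cite{Del88} and Campillo, Delgado, and Kiyek~\cite{CDK94} for several.
J\"ager~\cite{Jag77} and D'Anna~\cite{DAn97} recognized canonical ideals by their values, and Pol~\cite{Pol18a} computed the values of dual fractional ideals on Gorenstein curves.

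Korell, Schulze, and Tozzo~\cite{KST19} brought these results into a common form.
They proved that every good semigroup has a canonical ideal $K$, unique up to translation, that $K-E$ is good for every good semigroup ideal $E$, and that the identity
\[
K-(K-E)=E
\]
characterizes canonical ideals (see Theorem~\ref{main1}).
They also proved that a regular fractional ideal $\K$ of an admissible ring is canonical exactly if its value semigroup ideal $\Gamma_\K$ is, and that then
\[
\Gamma_{\K:\E}=\Gamma_\K-\Gamma_\E
\]
for all regular fractional ideals $\E$ (see Theorem~\ref{main2}).
For the first theorem they use an inductive construction of sequences to see that $K-E$ is good, and a separate minimal counterexample to obtain biduality.
For the second they reduce to local rings, invoke D'Anna's theorem, identify length with a distance between semigroup ideals, show that this distance detects equality, and dualize a composition series.

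Later work builds on these theorems.
Guzm\'an and Hefez~\cite[Thm.~5]{GH19}, extending \cite[Thm.~3.6]{CDK94}, deduced from them that the valuation filtration of $\K:\E$ jumps exactly where, after a reflection, that of $\E$ does not.
They also showed that this property gives back the formula for $\Gamma_{\K:\E}$.
Tozzo~\cite{Toz18} studied the same property for a good semigroup ideal and its dual, and asked whether it always holds.

\medskip

In this paper, we call this property \emph{complementarity} (see Definition~\ref{dual}), prove it first, and derive both theorems from it.
On the combinatorial side we use a dual $E^*$ which makes no reference to a semigroup.
Complementarity of $E$ and $E^*$ shows at once that $E^*$ is good and that $E^{**}=E$ (see Proposition~\ref{key}).
Canonical ideals are then just the duals of principal ideals.
On the ring side, complementarity is obtained by applying $\K:(-)$ to a single inclusion.
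No comparison of length and distance is needed, nor any decomposition of semigroups into local factors, and D'Anna's theorem becomes a consequence.
Apart from textbook algebra we rely only on the structure of the normalization and, for one implication, on the existence of canonical fractional ideals (see \S\ref{rings}).

The remaining assertion of \cite[Thm.~5.3.4]{KST19} is that duality preserves the distance of value semigroup ideals.
We obtain it at the end, for all good semigroup ideals (see Theorem~\ref{main3}).

Our combinatorial argument has a predecessor in Delgado's generation theorem~\cite[Thm.~1.5]{Del87}.
The non-trivial implication in Lemma~\ref{alt} is known for value semigroups (see \cite[Lem.~4.7]{CDK94}, applied to ideals in \cite{GH19}), and Delgado~\cite[\S1]{Del26} derives it for local good semigroups from the generation theorem.
The elimination step in our direct proof is that of \cite[Lem.~1.3]{Del87} (see also \cite[\S2]{Pol18b}).
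The lemma is also an analog of Minty's painting lemma for matroids~\cite{Min66}.
Our contribution is to deduce the whole duality from it, and to prove its counterpart for rings directly.

\section{Preliminaries}

In this section we fix notation and recall the definitions of \cite{KST19}.

\subsection{Good semigroups}\label{sets}

Let $I$ be a finite set.
We order $\ZZ^I$ componentwise, and write $\ee_i$ for its unit vectors and $\one$ for their sum.
For $E,F,G\subset\ZZ^I$ we set
\[
E-F:=\{\alpha\in\ZZ^I\mid\alpha+F\subset E\},
\]
so that $(E-F)-G=E-(F+G)$.
The \emph{fibers} of $\alpha\in\ZZ^I$ are
\begin{align*}
\ol\Delta_i(\alpha)&:=\{\beta\in\ZZ^I\mid\beta_i=\alpha_i,\ \beta_k\ge\alpha_k\text{ for all }k\ne i\},\\
\Delta_i(\alpha)&:=\{\beta\in\ZZ^I\mid\beta_i=\alpha_i,\ \beta_k>\alpha_k\text{ for all }k\ne i\}=\ol\Delta_i(\alpha+\one-\ee_i),
\end{align*}
and $\Delta(\alpha):=\bigcup_{i\in I}\Delta_i(\alpha)$.
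A superscript $E$ on a fiber means intersection with $E$.

\begin{dfn}
A \emph{good set} is a subset $E\subset\ZZ^I$ which is bounded below and has the following properties.
\begin{enumerate}[label={(E\arabic*)}, ref=E\arabic*, start=0]
\item\label{E0} $E$ contains a translate of $\NN^I$.
\item\label{E1} $E$ is closed under componentwise minimum.
\item\label{E2} If $\alpha,\beta\in E$ and $\alpha_j=\beta_j$, then some $\varepsilon\in E$ satisfies $\varepsilon\ge\min\{\alpha,\beta\}+\ee_j$, with equality in each component in which $\alpha$ and $\beta$ differ.
\end{enumerate}
\end{dfn}

A non-empty set $E$ which is bounded below and satisfies \eqref{E1} has a least element $\mu^E$.
This applies to $E-F=\bigcap_{\beta\in F}(-\beta+E)$ for good sets $E$ and $F$.
In particular, $E-\NN^I=\gamma^E+\NN^I$ for a unique $\gamma^E$, the \emph{conductor} of $E$.

Suppose that $E$ satisfies \eqref{E0} and \eqref{E1}.
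Then for any $\alpha\in\ZZ^I$ there is a least element $\up\alpha_E$ in $E\cap(\alpha+\NN^I)$.
Its $i$th component equals $\alpha_i$ if and only if $\ol\Delta_i^E(\alpha)\ne\emptyset$.
Therefore
\begin{equation}\label{member}
\alpha\in E\iff\ol\Delta_i^E(\alpha)\ne\emptyset\text{ for all }i\in I.
\end{equation}
Taking $\varepsilon=\up{\min\{\alpha,\beta\}+\ee_j}_E$, we also see that \eqref{E2} follows from
\begin{equation}\label{elim}
\alpha,\beta\in E,\ \alpha_j=\beta_j,\ \alpha_i<\beta_i\implies\ol\Delta_i^E(\min\{\alpha,\beta\}+\ee_j)\ne\emptyset.
\end{equation}

\begin{dfn}\label{semigroup}
A \emph{good semigroup} is a submonoid $S\subset\NN^I$ which is a good set.
\begin{enumerate}[label=(\alph*)]
\item A \emph{good semigroup ideal} of $S$ is a good set $E$ with $E+S\subset E$.
These ideals form a set $\GSI_S$.
\item An ideal $K\in\GSI_S$ is \emph{canonical} if it is maximal under inclusion among the $E\in\GSI_S$ with $\gamma^E=\gamma^K$.
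\item With $\tau:=\gamma^S-\one$, D'Anna's ideal is $K_S^0:=\{\alpha\in\ZZ^I\mid\Delta^S(\tau-\alpha)=\emptyset\}$.
\end{enumerate}
\end{dfn}

In place of \eqref{E0} and the lower bound, \cite{KST19} requires an ideal to be non-empty with a translate inside $S$.
This is equivalent because $\gamma^S+\NN^I\subset S\subset\NN^I$.

\subsection{Admissible rings}\label{rings}

Let $R$ be a semilocal Noetherian ring whose localizations at maximal ideals are Cohen--Macaulay of dimension one.
Let $Q$ be its total ring of fractions and $\ol R$ its integral closure in $Q$.
The \emph{regular fractional ideals} of $R$ are the finitely generated $R$-submodules of $Q$ containing a regular element, that is, a unit of $Q$.
They form a set $\RFI_R$ which is closed under sum, product, intersection, and $\F:\E:=\{x\in Q\mid x\E\subset\F\}$.

Let $\nn_i$, $i\in I$, be the maximal ideals of $\ol R$, and set $I_\mm:=\{i\in I\mid\nn_i\cap R=\mm\}$ for $\mm\in\Max(R)$.

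\begin{dfn}
The ring $R$ is \emph{admissible} if its completion is reduced and, for each $\mm\in\Max(R)$, we have $|R/\mm|\ge|I_\mm|$ and $\ol R/\nn_i=R/\mm$ for all $i\in I_\mm$.
\end{dfn}

From now on $R$ is admissible.
Then $R$ is reduced and $\ol R$ is finite over $R$ (see \cite[Ch.~II, (3.22)]{KV04}).
So $\ol R$ is a finite product of semilocal principal ideal domains, none of them a field, and $\nn_i=t_i\ol R$ with $t_i$ regular.
The $\nn_i$-adic valuations $\nu_i\colon Q\to\ZZ\cup\{\infty\}$ correspond bijectively to the valuation rings of $Q$ over $R$ (see \cite[Ch.~II, (2.11)]{KV04}).
Since normalization commutes with localization, $|I_\mm|$ is likewise the number of valuation rings over $R_\mm$, which is the number used in \cite{KST19}.

Set $\nu:=(\nu_i)_{i\in I}$.
An element $x\in Q$ is regular if and only if $\nu(x)\in\ZZ^I$.
The members of $\RFI_R$ which are $\ol R$-modules are the ideals
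\[
\Q^\alpha:=\{x\in Q\mid\nu(x)\ge\alpha\}=\Bigl(\prod_{i\in I}t_i^{\alpha_i}\Bigr)\ol R,\quad\alpha\in\ZZ^I.
\]
Every $\E\in\RFI_R$ lies between two of them, namely $\E:\ol R$ and $\E\ol R$.
For $i\in I_\mm$, the $R$-module $\Q^\alpha/\Q^{\alpha+\ee_i}\cong R/\mm$ is simple.
We write $\E^\alpha:=\E\cap\Q^\alpha\in\RFI_R$.

\begin{dfn}\
\begin{enumerate}[label=(\alph*)]
\item The \emph{value semigroup ideal} of $\E\in\RFI_R$ is $\Gamma_\E:=\nu(\E)\cap\ZZ^I$.
\item An ideal $\K\in\RFI_R$ is \emph{canonical} if $\K:(\K:\E)=\E$ for all $\E\in\RFI_R$.
\end{enumerate}
\end{dfn}

\begin{rmk}\label{exist}
Multiplication by a regular element of $Q$ clearly preserves canonical ideals.
Their existence is classical.
A one-dimensional local ring with reduced completion has one (see \cite[Kor.~2.12, Satz~6.21]{HK71}), and $\K\in\RFI_R$ is canonical if all $\K_\mm$ are (see \cite[Lem.~2.6]{HK71}).
To obtain one for $R$, choose a canonical ideal inside each $R_\mm$ and intersect the preimages in $R$.
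The preimage belonging to $\mm$ contains a power of $\mm$, so the intersection is regular and has the chosen localizations.
\end{rmk}

\section{Value semigroups}

The facts in this section are known (see \cite[Hilfssatz~2]{Jag77}, \cite[\S2]{DAn97}, and \cite[Cor.~3.2.3 and 4.2.8]{KST19}).
We prove them directly for semilocal rings.

\subsection{Fibers and filtration}

The size of the residue fields enters only through the following lemma.

\begin{lem}\label{least}
Every $\F\in\RFI_R$ contains a regular element $x$ with $\nu(x)\le\nu(y)$ for all $y\in\F$.
\end{lem}

\begin{proof}
Write $\F\ol R=\Q^\mu$.
For $i\in I_\mm$ we have $\mm\F\subset\F^{\mu+\ee_i}\subsetneq\F$.
As $|I_\mm|\le|R/\mm|$, the proper subspaces $\F^{\mu+\ee_i}/\mm\F$, $i\in I_\mm$, do not cover $\F/\mm\F$.
For each $\mm$ choose a class outside them, and lift all these classes to one $x\in\F$ by the Chinese remainder theorem.
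Then $\nu(x)=\mu$.
\end{proof}

A fiber can now be tested in two ways, by an intersection or by a sum.
Duality will exchange the two.

\begin{lem}\label{test}
For $\E\in\RFI_R$, $\alpha\in\ZZ^I$, and $i\in I$,
\[
\ol\Delta_i^{\Gamma_\E}(\alpha)\ne\emptyset
\iff\E\cap\Q^\alpha\not\subset\Q^{\alpha+\ee_i}
\iff\Q^\alpha\subset\E+\Q^{\alpha+\ee_i}.
\]
\end{lem}

\begin{proof}
The first equivalence is Lemma~\ref{least} for $\F=\E^\alpha$.
Since $\Q^\alpha/\Q^{\alpha+\ee_i}$ is simple, the middle condition says that $\Q^\alpha=(\E\cap\Q^\alpha)+\Q^{\alpha+\ee_i}$.
By the modular law, this sum equals $(\E+\Q^{\alpha+\ee_i})\cap\Q^\alpha$.
\end{proof}

\subsection{Axioms and equality}

Two consequences of these lemmas will be needed.

\begin{prp}\label{values}
Let $\E,\F\in\RFI_R$.
\begin{enumerate}[label=(\alph*), ref=\alph*]
\item\label{valuesa} $\Gamma_R$ is a good semigroup, and $\Gamma_\E\in\GSI_{\Gamma_R}$.
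\item\label{valuesb} If $\E\subset\F$ and $\Gamma_\E=\Gamma_\F$, then $\E=\F$.
\end{enumerate}
\end{prp}

\begin{proof}
(a) Clearly $0\in\Gamma_R\subset\NN^I$ and $\Gamma_\E+\Gamma_R\subset\Gamma_\E$.
As $\E$ lies between two ideals $\Q^\alpha$, the set $\Gamma_\E$ is bounded below and satisfies \eqref{E0}.
Let $x,y\in\E$ be regular with values $\alpha,\beta$, and set $\delta:=\min\{\alpha,\beta\}$.
Lemma~\ref{least} for $\E^\delta$ gives $\delta\in\Gamma_\E$, which is \eqref{E1}.
If $\alpha_j=\beta_j$, then $y$ generates the simple module $\Q^\delta/\Q^{\delta+\ee_j}$, so $x-uy\in\E^{\delta+\ee_j}$ for some $u\in R$.
If also $\alpha_i<\beta_i$, then $\nu_i(x-uy)=\delta_i$, and Lemma~\ref{test} yields \eqref{elim}.

(b) By Lemma~\ref{test}, for any $\alpha$ and $i$ either $\F^\alpha\subset\Q^{\alpha+\ee_i}$ or $\Q^\alpha\subset\E+\Q^{\alpha+\ee_i}$.
Since $\E\subset\F$, both cases give $\E+\F^\alpha=\E+\F^{\alpha+\ee_i}$.
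Thus $\E+\F^\alpha$ is independent of $\alpha$.
It equals $\F$ for small $\alpha$ and $\E$ for large $\alpha$.
\end{proof}

\section{Dualities}

We first construct a duality on good sets.
We then restrict it to the ideals of a good semigroup and identify it with the duality of fractional ideals.
The first two subsections depend only on \S\ref{sets}.

\subsection{Duality on good sets}

Up to translation, the following dual is D'Anna's expression for $K_S^0-E$ (see \cite[3.3]{DAn97}).

\begin{dfn}\label{dual}
Let $E,F\subset\ZZ^I$.
\begin{enumerate}[label=(\alph*)]
\item The \emph{dual} of $E$ is $E^*:=\{\alpha\in\ZZ^I\mid\Delta^E(-\alpha)=\emptyset\}$.
\item We call $E$ and $F$ \emph{complementary} if, whenever $i\in I$ and $\alpha+\beta=\one-\ee_i$, exactly one of the fibers $\ol\Delta_i^F(\alpha)$ and $\ol\Delta_i^E(\beta)$ is empty.
\end{enumerate}
\end{dfn}

We have $E^*=\Omega-E$ for $\Omega:=\ZZ^I\setminus\Delta(0)$.
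So dualizing reverses inclusions, and
\begin{equation}\label{rules}
(E+F)^*=E^*-F,\qquad(\alpha+E)^*=-\alpha+E^*,\qquad(\NN^I)^*=\one+\NN^I.
\end{equation}
The last rule holds because $\alpha+\NN^I$ meets $\Delta_i(0)$ exactly if $\alpha_i\le0$.

Complementarity is symmetric in $E$ and $F$.
Since $\ol\Delta_i(\one-\ee_i-\alpha)=\Delta_i(-\alpha)$, it means that, for all $\alpha$ and $i$,
\begin{equation}\label{compl}
\ol\Delta_i^F(\alpha)\ne\emptyset\iff\Delta_i^E(-\alpha)=\emptyset.
\end{equation}

\begin{lem}\label{recog}
If two good sets $E$ and $F$ are complementary, then $F=E^*$ and $E=F^*$.
\end{lem}

\begin{proof}
The first equality follows from \eqref{member} and \eqref{compl}, and the second by symmetry.
\end{proof}

The next lemma is the combinatorial core of the proof.

\begin{lem}\label{alt}
Every good set $E$ is complementary to $E^*$.
\end{lem}

\begin{proof}
We check \eqref{compl} for $F=E^*$.
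If $\beta\in\ol\Delta_i^{E^*}(\alpha)$, then $\Delta_i^E(-\alpha)\subset\Delta_i^E(-\beta)=\emptyset$.

Conversely, let $\Delta_i^E(-\alpha)=\emptyset$.
If $\alpha\notin E^*$, then there is a $\delta\in\Delta_j^E(-\alpha)$ with $j\ne i$.
We claim that $\Delta_i^E(-\alpha-\ee_j)$ is still empty.
An element $\zeta$ of this fiber is not in $\Delta_i^E(-\alpha)$, so it satisfies
\[
\zeta_j=-\alpha_j=\delta_j,\qquad\zeta_i=-\alpha_i<\delta_i,\qquad\zeta_k,\delta_k>-\alpha_k\text{ for }k\ne i,j.
\]
Then \eqref{E2} applied to $\zeta$, $\delta$, and $j$ produces an element of $\Delta_i^E(-\alpha)$, which is impossible.

We may thus replace $\alpha$ by $\alpha+\ee_j$ and repeat.
A component is raised only when $\alpha_j=-\delta_j\le-\mu_j^E$, so the process stops.
It ends at an element of $E^*$, and it never changes the $i$th component.
Hence $\ol\Delta_i^{E^*}(\alpha)\ne\emptyset$ for the original $\alpha$.
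\end{proof}

Goodness of the dual and biduality now follow together.

\begin{prp}\label{key}
If $E$ is a good set, then so is $E^*$, and
\[
E^{**}=E,\qquad\gamma^{E^*}=\one-\mu^E,\qquad\mu^{E^*}=\one-\gamma^E.
\]
\end{prp}

\begin{proof}
As $E$ lies between two translates of $\NN^I$, so does $E^*$ by \eqref{rules}.
If $\min\{\alpha,\beta\}$ is in $\Delta_i(0)$, then so is $\alpha$ or $\beta$.
Hence $\Omega$ satisfies \eqref{E1}, and so does $E^*=\Omega-E$.

To check \eqref{elim}, let $\alpha,\beta\in E^*$ with $\alpha_j=\beta_j$ and $\alpha_i<\beta_i$, and set $\delta:=\min\{\alpha,\beta\}+\ee_j$.
Any $\zeta\in\Delta_i(-\delta)$ has $\zeta_j\ge-\alpha_j$.
It lies in $\Delta_i(-\alpha)$ if this inequality is strict, and in $\Delta_j(-\beta)$ otherwise.
Neither fiber meets $E$.
So $\Delta_i^E(-\delta)=\emptyset$, and $\ol\Delta_i^{E^*}(\delta)\ne\emptyset$ by Lemma~\ref{alt}.

Thus $E^*$ is good, and $E^{**}=E$ by Lemmas~\ref{recog} and \ref{alt}.
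By \eqref{rules},
\[
E^*-\NN^I=(E+\NN^I)^*=(\mu^E+\NN^I)^*=\one-\mu^E+\NN^I.
\]
This is the formula for $\gamma^{E^*}$.
Applied to $E^*$, it gives the one for $\mu^{E^*}$.
\end{proof}

\subsection{Canonical semigroup ideals}

The first main theorem (see \cite[Thm.~5.2.6]{KST19}) is a formal consequence of Proposition~\ref{key}.

\begin{thm}\label{main1}
Every good semigroup $S\subset\NN^I$ has a canonical ideal.
For $K\in\GSI_S$ the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $K$ is canonical.
\item $K$ is a translate of $K_S^0$.
\item $K-(K-E)=E$ for all $E\in\GSI_S$.
\end{enumerate}
Any such $K$ has the following properties:
\begin{enumerate}[label=(\alph*)]
\item $K=K_S^0$ if $S\subset K\subset\NN^I$.
\item $K-E\in\GSI_S$ for all $E\in\GSI_S$.
\item $K-K=S$.
\item $K-S'$ is a canonical ideal of $S'$ for every good semigroup $S'$ with $S\subset S'\subset\NN^I$.
\end{enumerate}
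\end{thm}

\begin{proof}
For $E\in\GSI_S$ we have $S+E=E$, so \eqref{rules} gives
\begin{equation}\label{diff}
S^*-E=E^*=E^*-S.
\end{equation}
By the second equality and Proposition~\ref{key}, $E\mapsto E^*$ is an inclusion reversing involution of $\GSI_S$.
In particular, $K_S^0=\tau+S^*\in\GSI_S$, and existence will follow from (ii)~$\Rightarrow$~(i).

(i)~$\Leftrightarrow$~(ii).
By Proposition~\ref{key}, $K$ is canonical if and only if $K^*$ is minimal among the ideals in $\GSI_S$ with least element $\mu:=\mu^{K^*}$.
One of these ideals is $\mu+S$, and all of them contain it.
So $K$ is canonical if and only if $K^*$ is a translate of $S$, that is, $K$ is a translate of $S^*$.

(ii)~$\Rightarrow$~(iii) and (a)--(d).
Write $K=\alpha+S^*$.
By \eqref{diff}, $K-E=\alpha+E^*$ for all $E\in\GSI_S$.
This gives (b) and
\[
K-(K-E)=\alpha+(\alpha+E^*)^*=E^{**}=E.
\]
The case $E=S$ is (c).
Part (d) follows from $K-S'=\alpha+(S')^*$ and (ii)~$\Rightarrow$~(i) for $S'$.
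In (a) we have $0=\mu^K=\alpha+\one-\gamma^S$, so $\alpha=\tau$.

(iii)~$\Rightarrow$~(i).
Here we follow \cite{KST19}.
Let $K\subset E\in\GSI_S$ with $\gamma^E=\gamma^K$, and let $\mu$ be the least element of $F:=K-E$.
From $E=K-F$ we get
\[
E-\NN^I=K-(F+\NN^I)=K-(\mu+\NN^I),
\]
that is, $\gamma^E=\gamma^K-\mu$.
Hence $0=\mu\in K-E$, which means that $E\subset K$.
\end{proof}

\begin{rmk}
Since $K_S^0-E=\tau+E^*$, Lemma~\ref{alt} says that
\[
\ol\Delta_i^{K_S^0-E}(\tau-\alpha)\ne\emptyset\iff\Delta_i^E(\alpha)=\emptyset
\]
for every $E\in\GSI_S$.
This answers the question at the end of \cite{Toz18}: the hypothesis of the symmetry theorem for Poincar\'e series proved there is always satisfied.
\end{rmk}

\subsection{Compatibility with values}

The second main theorem (see \cite[Thms.~5.3.2 and 5.3.4.(a)]{KST19}) comes from dualizing the last inclusion in Lemma~\ref{test}.

\begin{thm}\label{main2}
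Let $R$ be an admissible ring and $\K\in\RFI_R$.
Then $\K$ is canonical if and only if $\Gamma_\K$ is a canonical ideal of $\Gamma_R$.
In this case,
\[
\Gamma_{\K:\E}=\Gamma_\K-\Gamma_\E\quad\text{for all }\E\in\RFI_R.
\]
\end{thm}

\begin{proof}
Let $\K$ be canonical.
Multiplying $\K$ by a regular element translates $\Gamma_\K$ and $\Gamma_{\K:\E}$ by the same vector.
So we may assume that $\K:\ol R=\Q^\one$, and then $\K:\Q^\beta=\Q^{\one-\beta}$ for all $\beta$.
The map $\K:(-)$ is an inclusion reversing involution of $\RFI_R$ which turns sums into intersections.
For $\alpha+\beta=\one-\ee_i$ it therefore gives
\[
\Q^\beta\subset\E+\Q^{\beta+\ee_i}\iff\Q^{\alpha+\ee_i}\supset(\K:\E)\cap\Q^\alpha.
\]
By Lemma~\ref{test}, the left side says that $\ol\Delta_i^{\Gamma_\E}(\beta)\ne\emptyset$ and the right side that $\ol\Delta_i^{\Gamma_{\K:\E}}(\alpha)=\emptyset$.
Thus $\Gamma_\E$ and $\Gamma_{\K:\E}$ are complementary.
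Both are good by Proposition~\ref{values}.\eqref{valuesa}, so Lemma~\ref{recog} yields
\[
\Gamma_{\K:\E}=(\Gamma_\E)^*.
\]
For $\E=R$ we find $\Gamma_\K=(\Gamma_R)^*$.
This ideal is canonical by Theorem~\ref{main1}, and $(\Gamma_\E)^*=\Gamma_\K-\Gamma_\E$ by \eqref{diff}.

Conversely, let $\Gamma_\K$ be canonical, and choose a canonical ideal $\K'$ of $R$ (see Remark~\ref{exist}).
By the first part and Theorem~\ref{main1}, $\Gamma_{\K'}=\alpha+\Gamma_\K$ for some $\alpha$, and $\alpha\in\Gamma_{\K'}-\Gamma_\K=\Gamma_{\K':\K}$.
So there is a regular $x$ of value $\alpha$ with $x\K\subset\K'$.
These two ideals have the same values, and hence coincide by Proposition~\ref{values}.\eqref{valuesb}.
Thus $\K=x^{-1}\K'$ is canonical.
\end{proof}

\subsection{Invariance of distance}

Let $E$ be a good set.
Elements $\alpha<\beta$ of $E$ are \emph{consecutive} if no element of $E$ lies strictly between them.
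A chain in $E$ is \emph{saturated} if its neighboring terms are consecutive.
The following lemma is known (see \cite[\S3]{Toz18} and \cite[2.3]{DAn97}).
We include a proof, whose first part is Tozzo's.

\begin{lem}\label{chains}
Let $E$ be a good set, and abbreviate $\up\alpha:=\up\alpha_E$.
\begin{enumerate}[label=(\alph*), ref=\alph*]
\item\label{chainsa} The elements $\up\alpha$ and $\up{\alpha+\ee_i}$ are equal if $\ol\Delta_i^E(\alpha)=\emptyset$, and consecutive otherwise.
\item For $\alpha\le\beta$ in $E$, all saturated chains from $\alpha$ to $\beta$ have the same length $d_E(\alpha,\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The first case is clear.
In the second, $\beta:=\up\alpha$ has $\beta_i=\alpha_i$, so $\beta<\beta':=\up{\alpha+\ee_i}$.
Suppose that $\beta<\delta<\beta'$ with $\delta\in E$.
Then $\delta_i=\alpha_i$ by minimality of $\beta'$, and $\beta_k<\delta_k$ for some $k$.
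Now \eqref{E2} gives an $\varepsilon\in E$ with $\varepsilon\ge\alpha+\ee_i$ and $\varepsilon_k=\beta_k<\beta'_k$, contradicting the minimality of $\beta'$.

(b) We use induction on $\sum_k(\beta_k-\alpha_k)$.
It suffices to compare two chains with different second terms.
These terms are incomparable, and of the form $\up{\alpha+\ee_i}$ and $\up{\alpha+\ee_j}$ with $i\ne j$.
By (a), each of them is consecutive with $\delta:=\up{\alpha+\ee_i+\ee_j}\le\beta$.
By induction, both chains have length $2+d_E(\delta,\beta)$.
\end{proof}

The \emph{distance} of good sets $E\subset F$ is
\[
d(F\backslash E):=d_F(\mu^F,\gamma^E)-d_E(\mu^E,\gamma^E).
\]
By Theorem~\ref{main2}, our last result contains \cite[Thm.~5.3.4.(b)]{KST19} as the case $K=\Gamma_\K$, $E=\Gamma_\E$, and $F=\Gamma_\F$.

\begin{thm}\label{main3}
Let $K$ be a canonical ideal of a good semigroup $S$.
Then, for all $E\subset F$ in $\GSI_S$,
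\[
d(K-E\backslash K-F)=d(F\backslash E).
\]
\end{thm}

\begin{proof}
Distance is translation invariant, so the left side is $d(E^*\backslash F^*)$ by Theorem~\ref{main1} and \eqref{diff}.
Choose a path $P$ in $\ZZ^I$ from $\mu^F$ to $\gamma^E$ consisting of steps $(\alpha,\alpha+\ee_i)$, and let $n$ be their number.
For a good set $G$, let $n_G(P)$ count the steps with $\ol\Delta_i^G(\alpha)\ne\emptyset$.
Rounding $P$ up into $F$ and into $E$, where $\up{\mu^F}_E=\mu^E$, Lemma~\ref{chains}.\eqref{chainsa} shows that
\[
d(F\backslash E)=n_F(P)-n_E(P).
\]
The image of $P$ under $\alpha\mapsto\one-\alpha$, read backwards, is a path $P'$ from $\mu^{E^*}$ to $\gamma^{F^*}$ by Proposition~\ref{key}.
The step $(\alpha,\alpha+\ee_i)$ becomes $(\beta,\beta+\ee_i)$ with $\alpha+\beta=\one-\ee_i$.
So $n_{G^*}(P')=n-n_G(P)$ by Lemma~\ref{alt}, and
\[
d(E^*\backslash F^*)=n_{E^*}(P')-n_{F^*}(P')=n_F(P)-n_E(P)=d(F\backslash E).\qedhere
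\]
\end{proof}

\end{document}
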